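\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\st}{\circledast}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Involutions and the associativity constraint of an exceptional cell}
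\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostrik proved that the tensor category of an exceptional two sided cell in a
Weyl group has a twisted associativity constraint. We give a short proof which
uses no character sheaves: the twist is read off from the action of the longest
element on the Hecke module spanned by involutions.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be an irreducible Weyl group. A simple module over its Hecke algebra is
called {\em exceptional} if it cannot be defined over $\BQ(q)$ without adjoining
$q^{1/2}$. There are two such modules in type $E_7$, of dimension 512, and four
in type $E_8$, of dimension 4096. They form three families with two members
each, and the three corresponding two sided cells are also called
{\em exceptional}, see \cite[Chapter 4]{Lb} and \cite{Le}.

Let $\K$ be an algebraically closed field of characteristic zero, and let $G$ be
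a simple complex algebraic group whose Weyl group is $W$. In \cite{Lt} Lusztig
attached to every two sided cell $\bc$ a semisimple monoidal category $\cP^\bc$
of perverse sheaves with coefficients in $\K$; its definition is recalled in
\S\ref{cells}. He conjectured a description of $\cP^\bc$ by equivariant sheaves
on the square of a finite set. Bezrukavnikov, Finkelberg and Ostrik \cite{BFO}
proved this when $\bc$ is not exceptional, and Ostrik \cite{O} found that the
three remaining cells require a twist.

To state his result, write $\Vec_{\BZ/2\BZ}^\omega$ for the category of finite
dimensional $\BZ/2\BZ$-graded spaces whose associativity constraint is twisted
by the nontrivial class in $H^3(\BZ/2\BZ,\K^\times)$. For a finite set $Y'$,
write $\Coh(Y'\times Y')$ for the category of $Y'\times Y'$ matrices of finite
dimensional vector spaces, with the matrix product.

\begin{theorem}[{\cite[Theorem 1.1]{O}}]\label{main}
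Let $\bc$ be an exceptional two sided cell and let $Y'$ be the set of left cells
in $\bc$, so that $|Y'|=512$ in type $E_7$ and $|Y'|=4096$ in type $E_8$. Then
$\cP^\bc$ is tensor equivalent to $\Vec_{\BZ/2\BZ}^\omega\bt\Coh(Y'\times Y')$.
\end{theorem}

\begin{remark} (i) The proof in \cite{O} maps $\cP^\bc$ to character sheaves by
a commutator functor. It then compares the twists in the Drinfeld center with
eigenvalues on character sheaves of $E_7$ and $E_8$ taken from work of Shoji. A
shorter variant, mentioned at the end of \cite{O}, rests on the identification
of the center with character sheaves \cite{BFO2}. We use none of this, and we
need neither the rigidity of $\cP^\bc$ nor the theory of module categories. Our
inputs are the standard facts on convolution and cells listed in \S\ref{cells}.

(ii) The Hecke module spanned by involutions, and its construction by traces of
a flip, are due to Lusztig and Vogan \cite{LV,LV2}. We reprove the little that
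we need in \S\ref{flip}. Lusztig \cite{La} studied the leading terms of this
module. He showed that its analogue for {\em untwisted} equivariant sheaves on
the square of a finite set is isotypic when the group is an elementary abelian
$2$-group \cite[2.4]{La}. Proposition \ref{signs} below is a version of that
computation which keeps track of the associativity constraint. The length parity
in \S\ref{cells}(c) is also Lusztig's observation \cite{Le}.

(iii) A different approach to identifying such categories, through the
computation of categorical dimensions in the diagrammatic Hecke category, is
developed by Elias, Rogel and Tubbenhauer \cite{ERT}.
\end{remark}

Here is the idea. A left cell in $\bc$ contains two involutions $d$ and $x$,
whose lengths have opposite parity. Reversing the order of the factors acts by a
sign on the top term of $IC_x*IC_d*IC_x$, and by another sign on the top term of
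$IC_x*IC_x*IC_x$. The product of these two signs is the class of the
associativity constraint. If it were $1$, then $T_{w_0}$ would act by one and
the same scalar on the basis vectors labeled by $d$ and $x$ in the involution
module, modulo lower cells. But at a suitable value of the parameter $T_{w_0}$
is triangular, with diagonal entries $(-1)^{\ell(w_0)-\ell(w)}$.

\section{Proofs}

\subsection{Convolution and cells}\label{cells}
Let $X$ be the flag variety of $G$ and let $O_w$, $w\in W$, be the $G$-orbits in
$X\times X$. Let $IC_w$ be the intersection cohomology complex of
$\overline{O}_w$, normalized to be $\K[\ell(w)]$ on $O_w$. We shift the perverse
$t$-structure so that these complexes lie in its heart. Let
$\C\subset D^b_c(X\times X)$ be the full subcategory of finite direct sums of
shifts of the $IC_w$. It is monoidal under the convolution
$F*F'=p_{13*}(p_{12}^*F\ot p_{23}^*F')$. (In \cite{O} the usual equivalent model
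of $\cP^\bc$, by $B\times B$-equivariant sheaves on $G$, is used.)

The sheaves $\cH^n(IC_w)$ are constant on every orbit and vanish unless
$n\equiv\ell(w)\pmod 2$. The split Grothendieck ring of $\C$ is the Hecke
algebra $H$ over $\BZ[u^{\pm1}]$, with $(T_s+1)(T_s-u^2)=0$. Here $u$ is the
shift $[-1]$, the classes $[IC_w]$ form the Kazhdan--Lusztig basis, and $T_s+1$
is the class of the constant sheaf $E_s$ on $\overline{O}_s$. See \cite{KL} and
\cite[\S1]{Lt}.

Fix a two sided cell $\bc$, and let $a$ be the value of Lusztig's $a$-function
on it. The category $\cP^\bc$ consists of the direct sums of the $IC_w$,
$w\in\bc$, with the product
$$F\st F'=pr^\bc\,{}^p\!H^a(F*F'),$$
where $pr^\bc$ discards the summands outside $\bc$. Its associativity constraint
is induced by that of $\C$: both ways of bracketing $F\st F'\st F''$ are
identified with $pr^\bc\,{}^p\!H^{2a}(F*F'*F'')$, see \cite[\S2]{Lt}.

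For left cells $p,q\subset\bc$ put $\bc_{pq}=p^{-1}\cap q$, and let
$\cP_{pq}\subset\cP^\bc$ consist of the sums of the $IC_z$, $z\in\bc_{pq}$. We
use the following general facts, see \cite[Chapters 13--15 and 18]{Lh}.

(a) If $IC_z[n]$ is a summand of $IC_x*IC_y$, then $z\le_Rx$, $z\le_Ly$ and
$n\equiv\ell(x)+\ell(y)+\ell(z)\pmod2$; if $z\in\bc$, then also $|n|\le a$. Two
elements of $\bc$ comparable under $\le_L$ (respectively $\le_R$) lie in the
same left (respectively right) cell. Two sided cells are stable under inversion.

(b) Each left cell $p\subset\bc$ contains a unique distinguished involution
$d_p$, and $\ell(d_p)\equiv a\pmod 2$. The unit of $\cP^\bc$ is
$\bigoplus_p\be_p$, where $\be_p=IC_{d_p}$. The product $\cP_{pq}\st\cP_{q'r}$
lies in $\cP_{pr}$, and is zero if $q\ne q'$. For $z\in\bc_{pq}$ the object
$\be_p$ occurs exactly once in $IC_z\st IC_{z^{-1}}$.

From now on $\bc$ is exceptional, so the longest element $w_0$ is central in
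$W$, and $T_{w_0}$ is central in $H$. We need one more fact, see
\cite[1.3]{Le} and \cite[12.15]{Lb}.

(c) The number of left cells in $\bc$ is 512 in type $E_7$ and 4096 in type
$E_8$. Each carries the sum of the two representations in the family, so
$|\bc_{pq}|=2$ for all $p,q$. Moreover $\bc_{pp}=\{d_p,x_p\}$, where $x_p$ is an
involution with $\ell(x_p)\not\equiv a\pmod2$.

The last assertion has a one line proof: take for $x_p$ the product of $w_0$
with the distinguished involution of the left cell $w_0p$, and note that
$\ell(w_0)+a(\bc)+a(w_0\bc)$ is odd. It equals $63+2a$ in type $E_7$ and
$120+11+26$ in type $E_8$.

By (a) and (c), $IC_{x_p}$ has the wrong parity to occur in
$IC_z\st IC_{z^{-1}}$. Hence (b) gives
\begin{equation}\label{inv}
IC_z\st IC_{z^{-1}}\simeq\be_p\qquad(z\in\bc_{pq}).
\end{equation}

\subsection{Traces of the flip}\label{flip}
Let $\sigma$ exchange the two factors of $X\times X$, and write
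$F^\sigma=\sigma^*F$. We have $F^{\sigma\sigma}=F$ and
$IC_w^\sigma\simeq IC_{w^{-1}}$. Reversing the coordinates of $X^{r+1}$ gives
identifications
$$(F_1*\dots*F_r)^\sigma=F_r^\sigma*\dots*F_1^\sigma,$$
compatible with associativity and with $F^{\sigma\sigma}=F$.

Let $I=\{w\in W\mid w^2=1\}$, and let $M$ be the free $\K[v^{\pm1}]$-module with
basis $a_w$, $w\in I$. Consider a pair $(F,\phi)$, where $F\in\C$ and
$\phi:F^\sigma\to F$ is a morphism. For $w\in I$ the orbit $O_w$ is
$\sigma$-stable, so $\phi$ acts on $V^n_w(F)=H^0(O_w,\cH^nF)$. Put
$$\chi(F,\phi)=\sum_{w\in I}\sum_n\tr(\phi,V^n_w(F))\,v^na_w\in M.$$
For $w\in I$ let $\phi_w:IC_w^\sigma\to IC_w$ be the isomorphism which is the
identity on $O_w$; it satisfies $\phi_w\phi_w^\sigma=1$. The element
$A_w=\chi(IC_w,\phi_w)$ is $v^{-\ell(w)}a_w$ plus a combination of the $a_y$
with $\ell(y)<\ell(w)$. So the $A_w$ form a basis of $M$.

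A trace depends only on diagonal entries. If $F=\bigoplus_kIC_{w_k}[n_k]$, then
the $k$-th diagonal entry of $\phi$ is zero when $w_k\notin I$, and has the form
$\lambda_k\phi_{w_k}[n_k]$ with $\lambda_k\in\K$ when $w_k\in I$. Thus
\begin{equation}\label{trace}
\chi(F,\phi)=\sum_{w_k\in I}\lambda_kv^{-n_k}A_{w_k}.
\end{equation}

For $K\in\C$ put $K\cdot(F,\phi)=(K*F*K^\sigma,\,1*\phi*1)$; this makes sense
because $(K*F*K^\sigma)^\sigma=K*F^\sigma*K^\sigma$. Define a
$\K[v^{\pm1}]$-linear operator $[K]$ on $M$ by
$[K]A_w=\chi(K\cdot(IC_w,\phi_w))$. Taking diagonal entries as in \eqref{trace},
we get
$$[K]\,\chi(F,\phi)=\chi(K\cdot(F,\phi))$$
for every pair. Hence $[K*K']=[K][K']$. Also $[K\oplus K']=[K]+[K']$, since the
flip exchanges the two cross terms. Finally, replacing $K$ by $K[-1]$ inserts two
factors $\K[-1]$ which the flip exchanges, and so multiplies the operator by
$-v^2$. Therefore $M$ is an $H$-module, on which $u$ acts as $-v^2$.

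\begin{lemma}[{cf. \cite[Theorem 0.2(a)]{LV}}]\label{rankone}
Let $s$ be a simple reflection and $w\in I$. Let $y$ and $y'$ be the shortest
and the longest element of $\langle s\rangle w\langle s\rangle$. Then
$$(T_s+1)a_y=\nu\,(a_y+a_{y'}),\qquad(T_s+1)a_{y'}=\nu'(a_y+a_{y'}),$$
where $(\nu,\nu')=(1,v^4)$ if $sy\ne ys$, and $(\nu,\nu')=(1+v^2,v^4-v^2)$ if
$sy=ys$.
\end{lemma}

\begin{proof}
The double coset is stable under inversion, and $y,y'$ are its only elements in
$I$. It suffices to show, for $\mu=\sum_z\mu_za_z=\chi(F,\phi)$ with $F$ simple,
that the coefficient of $a_w$ in $(T_s+1)\mu$ is $\nu\mu_y+\nu'\mu_{y'}$.

We have $E_s*F*E_s=\pi^*\pi_*F$, where $\pi$ is the square of the
$\BP^1$-fibration of $X$ attached to $s$. So the stalk at $\xi\in O_w$ is
$H^*(Z,F)$, where $Z\simeq\BP^1\times\BP^1$ is the fiber of $\pi$ through $\xi$.
Choose $g\in G$ such that $\tau=g\sigma$ fixes $\xi$. The connected group $G$
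acts trivially on all the spaces $V^n_z$, so the required coefficient is the
graded trace of $\tau$ on $H^*(Z,F)$. The automorphism $\tau$ of $Z$ is
algebraic, exchanges the two rulings, and takes $Z_z=Z\cap O_z$ to $Z_{z^{-1}}$.

If $sy\ne ys$, the strata $Z_z$ are a point $Z_y$, two affine lines exchanged by
$\tau$, and an affine plane $Z_{y'}$. The graded traces of $\tau$ on
$H_c^*(Z_y)$ and $H_c^*(Z_{y'})$ are $1$ and $v^4$. If $sy=ys$, then $Z_y$ is
the graph of an isomorphism $\BP^1\to\BP^1$ and $Z_{y'}$ is its complement. The
restriction $H^*(Z)\to H^*(Z_y)$ is onto, and the traces on these two spaces are
$1+v^4$ and $1+v^2$. So the trace on $H_c^*(Z_{y'})$ is $v^4-v^2$.

In both cases all $H^*_c(Z_z)$ are even. By parity, filtering $Z$ by the
dimension of the strata gives a $\tau$-stable filtration of $H^*(Z,F)$ with
associated graded space $\bigoplus_zH_c^*(Z_z)\ot V_z^*(F)$. Only $z=y$ and
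$z=y'$ contribute to the trace, and they give $\nu\mu_y+\nu'\mu_{y'}$.
\end{proof}

\subsection{The longest element}
For $w\in I$ let $b_w\in\K[v^{\pm1}]$ be the coefficient of $A_w$ in
$T_{w_0}A_w$.

\begin{proposition}\label{longest}
We have $b_w(\sqrt{-1})=(-1)^{\ell(w_0)-\ell(w)}$.
\end{proposition}

\begin{proof}
Put $v=\sqrt{-1}$. Then $u=1$, so $M$ becomes a $W$-module. For a simple root
$\alpha$ with reflection $s$, Lemma \ref{rankone} reads
$$s\,a_w=\begin{cases}
-a_w&\text{if }w\alpha=\alpha,\\
a_w+2a_{ws}&\text{if }w\alpha=-\alpha,\\
a_{sws}&\text{otherwise.}\end{cases}$$
Let $\prec$ be the transitive relation on $I$ generated by $ws_\beta\prec w$ for
all roots $\beta$ with $w\beta=-\beta$. It is invariant under conjugation. Also
$y\prec w$ implies $\ell(y)<\ell(w)$, because $\ell(ws_\beta)<\ell(w)$ whenever
$\beta>0$ and $w\beta<0$.

The formula above says that $s\,a_w=\pm a_{sws}$ modulo the $a_y$ with
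$y\prec sws$, the sign being $-1$ exactly when $w$ fixes $\alpha$. Apply it
repeatedly along a reduced expression $w_0=s_N\cdots s_1$, with corresponding
simple roots $\alpha_j$. The $j$-th step contributes $-1$ exactly when $w$ fixes
$s_1\cdots s_{j-1}\alpha_j$, and these roots run through all the positive roots.
As $w_0$ is central, we obtain
$$w_0\,a_w=(-1)^{f}a_w+(\text{a combination of the $a_y$ with }
\ell(y)<\ell(w)),$$
where $f$ is the number of positive roots fixed by $w$. Now $w$ acts as an
involution on the set of $N-\ell(w)$ positive roots which it keeps positive, so
$f\equiv N-\ell(w)\pmod2$. Passing to the basis $A_w$ is a triangular change,
and does not affect the diagonal entries.
\end{proof}

\subsection{The flip and the associativity constraint}\label{assoc}
Fix a left cell $o\subset\bc$, and put $z_0=d_o$, $z_1=x_o$. Below, the indices
$i,j,k$ lie in $\BZ/2\BZ$. By \eqref{inv} the fusion rules of $\cP_{oo}$ are
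those of the group $\BZ/2\BZ$. So $\cP_{oo}$ is determined by the class of its
associativity cocycle $\psi$ in $H^3(\BZ/2\BZ,\K^\times)$, a group of order two,
see \cite[\S2.6]{EGNO}. The number
$$\Omega=\psi(1,0,1)\,\psi(1,1,1)$$
is unchanged by coboundaries. It is $1$ for $\Vec_{\BZ/2\BZ}$ and $-1$ for
$\Vec_{\BZ/2\BZ}^\omega$.

Call $z\in W$ {\em lower} if $z<_{LR}\bc$. Let $\bar\C$ be the quotient of $\C$
by the morphisms which factor through sums of shifts of the $IC_z$ with $z$
lower. By (a), convolution and the flip descend to $\bar\C$. Put
$P_i=IC_{z_i}[a]$. By (a) and the fusion rules, in $\bar\C$ we have
\begin{equation}\label{top}
P_i*P_j\simeq P_{i+j}\oplus(\text{a sum of objects $P_k[n]$ with }n>0).
\end{equation}
Consequently $P_i*P_j*P_k$ has the same form, with unshifted summand
$P_{i+j+k}$. There are no nonzero maps $P_k[n]\to P_j$ with $n>0$. Hence the
spaces $\Hom(P_i*P_j,P_{i+j})$ and $\Hom(P_i*P_j*P_k,P_{i+j+k})$ in $\bar\C$ are
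lines, spanned by the projections.

Choosing a nonzero $m_{ij}:P_i*P_j\to P_{i+j}$ is the same as choosing an
isomorphism $IC_{z_i}\st IC_{z_j}\simeq IC_{z_{i+j}}$. By the definition of the
associativity constraint, the cocycle $\psi$ is then given by
\begin{equation}\label{cocycle}
m_{i+j,k}\circ(m_{ij}*1)=\psi(i,j,k)\;m_{i,j+k}\circ(1*m_{jk}).
\end{equation}
(The convention for moving the shifts by $a$ past one another could only
multiply all the $\psi(i,j,k)$ by a common sign. This does not affect $\Omega$.)

Now put $R=\K[[v^{-1}]]$ and $L=\K((v^{-1}))$. Extend the scalars of $H$ and $M$
to $L$, with $u=-v^2$. Let $\bar H$ and $\bar M$ be the quotients by the spans
of the $[IC_z]$ and of the $A_z$ with $z$ lower. By (a) and \eqref{trace},
$\bar H$ is an algebra acting on $\bar M$. Consider the free $R$-modules
$$S=R[P_0]\oplus R[P_1]\subset\bar H,\qquad
V=RA_{z_0}\oplus RA_{z_1}\subset\bar M.$$
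By \eqref{top}, $S$ is closed under multiplication and $S/v^{-1}S$ is the group
algebra of $\BZ/2\BZ$. By \eqref{top} and \eqref{trace}, $SV\subset V$.

\begin{proposition}\label{signs}
There are signs $\eps_0,\eps_1$ such that $\eps_0\eps_1=\Omega$ and
$$[P_1]A_{z_j}\equiv\eps_jA_{z_j}\pmod{v^{-1}V}.$$
\end{proposition}

\begin{proof}
Identify $P_i^\sigma$ with $P_i$ by $\phi_{z_i}[a]$. The flip then turns a
morphism $f$ between convolutions of the $P_i$ into a morphism $f^\dagger$
between the reversed convolutions, and
$$f^{\dagger\dagger}=f,\qquad(f\circ g)^\dagger=f^\dagger\circ g^\dagger,\qquad
(f*g)^\dagger=g^\dagger*f^\dagger.$$
So $m_{11}^\dagger=\kappa\,m_{11}$ with $\kappa=\pm1$, and we may choose
$m_{10}=m_{01}^\dagger$.

Let $f_j=m_{1+j,1}\circ(m_{1j}*1)$ be the projection of $P_1*P_j*P_1$ onto its
unique unshifted summand $P_j$. Then $f_j^\dagger=\eps_jf_j$ for a sign
$\eps_j$. This says that in the pair $P_1\cdot(P_j,\phi_{z_j}[a])$ the diagonal
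entry at that summand is $\eps_j\phi_{z_j}[a]$. The other summands are lower or
positively shifted, so the congruence follows from \eqref{trace}. Finally,
\eqref{cocycle} gives
\begin{align*}
f_0^\dagger&=\kappa\,m_{11}\circ(1*m_{01})=\kappa\,\psi(1,0,1)^{-1}f_0,\\
f_1^\dagger&=\kappa\,m_{10}\circ(1*m_{11})=\kappa\,\psi(1,1,1)^{-1}f_1.
\end{align*}
Thus $\psi(1,j,1)=\kappa\eps_j$, and $\Omega=\eps_0\eps_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\Omega=1$. By Proposition \ref{signs}, $[P_1]$ acts on $V/v^{-1}V$
as a scalar $\eps=\pm1$, and so $[P_0]\equiv[P_1]^2$ acts as $1$. Since $R$ is
complete, the idempotents $\frac12([P_0]\pm\eps[P_1])$ of $S/v^{-1}S$ lift to
idempotents $e_\pm\in S$, which form an $R$-basis of $S$. They act as $1$ and
$0$ on $V/v^{-1}V$. Being idempotent, they act as $1$ and $0$ on $V$ itself.
Hence every element of $LS$ acts on $LV$ as a scalar.

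The element $T_{w_0}[P_i]=[P_i]T_{w_0}$ is a combination of the $[IC_z]$ with
$z\le_Lz_i$ and $z\le_Rz_i$. By (a), such a $z$ is lower or belongs to
$\bc_{oo}$. So $T_{w_0}e_+\in LS$, and $T_{w_0}$ acts on $LV$ as a scalar. In
particular $b_{z_0}=b_{z_1}$. This contradicts Proposition \ref{longest},
because $\ell(z_0)\not\equiv\ell(z_1)\pmod2$ by (b) and (c). Therefore
$\Omega=-1$ and $\cP_{oo}\simeq\Vec_{\BZ/2\BZ}^\omega$.

It remains to recover $\cP^\bc$ from $\cP_{oo}$. For each $p\in Y'$ choose
$y_p\in\bc_{op}$, and put $U_p=IC_{y_p}$ and $U'_p=IC_{y_p^{-1}}$. By
\eqref{inv} we can fix isomorphisms $U_p\st U'_p\simeq\be_o$, and we also have
$U'_p\st U_p\simeq\be_p$. Let $e_{pq}\in\Coh(Y'\times Y')$ be the matrix units,
and define
$$\Phi:\cP_{oo}\bt\Coh(Y'\times Y')\to\cP^\bc,\qquad
\Phi(F\bt e_{pq})=U'_p\st F\st U_q.$$
For each $(p,q)$ this is an equivalence $\cP_{oo}\to\cP_{pq}$, with
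quasi-inverse $F\mapsto U_p\st F\st U'_q$. So $\Phi$ is an equivalence of
categories, and it takes the unit to $\bigoplus_pU'_p\st U_p\simeq\be$.

The product $\Phi(F\bt e_{pq})\st\Phi(F'\bt e_{q'r})$ vanishes if $q\ne q'$. If
$q=q'$, contracting the middle factor $U_q\st U'_q$ identifies it with
$\Phi((F\st F')\bt e_{pr})$. In a triple product the two contractions involve
disjoint factors, so they commute. Thus $\Phi$ is a tensor equivalence, and the
theorem follows. \qed

\begin{remark}
The two signs $\eps_0=-\eps_1$ reflect a known fact: both representations in an
exceptional family occur in the involution module, see \cite[1.6]{Le} and
\cite[\S6]{LV}. We have not used it, nor any part of the decomposition of that
module, which goes back to Kottwitz \cite{Ko}. Proposition \ref{longest} takes
its place.
\end{remark}

\end{document}
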